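\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\h}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\mc}[1]{\mathcal #1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\PSL}{PSL}
\newcommand{\textbmat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
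\newtheorem{example}[prop]{Example}
\newtheorem{construction}[prop]{Construction}
\numberwithin{equation}{section}

\begin{document}

\title[Resonances of random covers]{Resonances of random covers of infinite-area hyperbolic surfaces with cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We locate the new resonances with real part larger than $\delta/2+\eps$ of a random $n$-sheeted cover of $X$, up to an imaginary part which is a power of $n$. Here $X$ is any non-elementary geometrically finite hyperbolic surface of infinite area with at least one cusp, and $\delta$ is the Hausdorff dimension of its limit set. For small $\eps$, with high probability there is exactly one such resonance for each new cusp, and all of them lie within distance $n^{-c}$ of the point $1/2$. The proof combines transfer operators with a direct moment computation and does not use strong convergence.
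\end{abstract}

\maketitle

\section{Introduction}

The spectral theory of random covers began with graphs. Friedman \cite{Friedman} proved Alon's conjecture that random regular graphs have an almost optimal spectral gap, and Bordenave and Collins \cite{BC} extended this to random covers of any finite graph. Since the work of Magee and Naud \cite{MN}, the same question has been pursued for hyperbolic surfaces. On a surface of infinite area, the relevant spectral data are the resonances, that is, the poles of the meromorphic continuation of $(\Delta-s(1-s))^{-1}$. Those with $\Rea s>1/2$ correspond to eigenvalues below $1/4$. Every resonance of a surface is a resonance of each of its finite covers, and the problem is to locate the remaining, \emph{new} resonances of a random cover. In this article we solve this problem to the right of the line $\Rea s=\delta/2$, at frequencies up to a power of the degree, for all non-elementary geometrically finite surfaces of infinite area with cusps. Here $\delta$ is the Hausdorff dimension of the limit set.

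\subsubsection*{Earlier results on random covers}
Let $X_n$ be a uniformly random $n$-sheeted cover of a non-elementary geometrically finite hyperbolic surface $X$. For $X$ of infinite area and without cusps, Magee and Naud \cite{MN} showed that, with probability tending to $1$, the cover $X_n$ has no new resonance in a given compact subset of $\{\Rea s>3\delta/4\}$. Calder\'on, Magee and Naud \cite{CMN} replaced $3\delta/4$ by $\delta/2$, the value which is optimal according to a conjecture of Jakobson and Naud \cite{JN}. Their theorem is the closest predecessor of ours. It rests on the strong convergence of random permutation matrices \cite{BC} (see also \cite{CGTV}). For other surfaces the following is known, again with probability tending to $1$.
\begin{itemize}
\item Hide and Magee \cite{HM} excluded new eigenvalues below $1/4-\eps$ for noncompact $X$ of finite area.
\item Magee, Puder and van Handel \cite{MPvH} did the same for compact $X$, and Hide, Macera and Thomas \cite{HMT} obtained a polynomial rate.
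\item Moy \cite{Moy} extended the theorem of Hide and Magee to all noncompact geometrically finite surfaces, allowing also variable curvature.
\end{itemize}
These three results concern the half-plane $\Rea s>1/2$. If $X$ has infinite area and a cusp, then $1/4<\delta/2<1/2$, and to our knowledge the new resonances of $X_n$ in the strip $\delta/2<\Rea s\le1/2$ had not been located. Strong convergence does not apply directly in this strip. For $\Rea s<1/2$, the transfer operators involve unbounded functions of the permutation matrices.

\subsubsection*{Main result}
In the presence of cusps, the conclusion of \cite{CMN} fails, but only near a single point.

\begin{thm}\label{main}
Let $X$ be a non-elementary geometrically finite hyperbolic surface of infinite area with $m\ge1$ cusps, and let $\delta/2<\sigma<1/2$. There exists $c>0$ such that for all large $n$, with probability at least $1-n^{-1/2}$, the new resonances of $X_n$ in
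\[
 \mc S_n:=\{s\in\C\mid \Rea s\ge\sigma,\ |\Ima s|\le n^c\}
\]
have the following properties.
\begin{enumerate}[{\rm (i)}]
\item All of them satisfy $|s-1/2|<n^{-c}$.
\item Their number, counted with multiplicity, is $m(X_n)-m$, where $m(X_n)$ is the number of cusps of $X_n$.
\end{enumerate}
\end{thm}

\subsubsection*{Further results}
The proof allows us to prescribe the widths of the cusps of the cover, provided that at most $(\log n)^2$ cusps lie above each cusp of $X$ (Theorem~\ref{classes}). We obtain the following consequences.
\begin{itemize}
\item The number of new resonances of $X_n$ in $\mc S_n$ is asymptotically normal with mean and variance $m\log n$ (Corollary~\ref{clt}).
\item In every large degree $n$, the surface $X$ has connected covers without any new resonance in $\mc S_n$, and hence without any new eigenvalue below $1/4$ (Corollary~\ref{none}).
\end{itemize}
We do not investigate whether the line $\Rea s=\delta/2$ is optimal, nor on which side of $1/2$ the resonances in Theorem~\ref{main} lie.

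\subsubsection*{Outline of this article}
Section~\ref{sec_prelim} collects the background on resonances, codings and covers. Section~\ref{sec_sketch} explains the strategy. The proof occupies the remaining sections. We construct the transfer operators in Section~\ref{sec_transfer}, estimate their moments in Sections~\ref{sec_single} and~\ref{sec_paths}, and return to resonances in Section~\ref{sec_res}.

\section{Preliminaries}\label{sec_prelim}

\subsection{Resonances and the Selberg zeta function}
Throughout, $\h$ is the upper half-plane and $X=\Gamma\backslash\h$, where $\Gamma\subset\PSL_2(\R)$ is discrete, torsion-free, finitely generated and non-elementary. We suppose that $X$ has infinite area and $m\ge1$ cusps. Let $|\gamma|$ denote the hyperbolic distance from $i$ to $\gamma i$. The series $\sum_\gamma e^{-t|\gamma|}$ converges for $t>\delta$, and $1/2<\delta<1$; see \cite{Beardon1,Beardon2,Sullivan}.

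The resolvent $(\Delta_X-s(1-s))^{-1}\colon C_c^\infty(X)\to C^\infty(X)$ continues meromorphically from $\Rea s>1/2$ to $\C$ \cite{GZ}. We write $\mult_X(s)$ for the multiplicity of $s$ as a resonance, defined through ranks of Laurent coefficients as in \cite[Section~3]{BJP}. If $Y$ is a finite cover of $X$, then $\Delta_X$ is a direct summand of $\Delta_Y$. Hence $\mult_Y(s)-\mult_X(s)\ge0$. This number is the multiplicity of $s$ as a \emph{new resonance} of $Y$.

For $\Rea s>1$, the Selberg zeta function is the absolutely convergent product
\[
 Z_X(s)=\prod_{[\gamma]}\prod_{k\ge0}\big(1-e^{-(s+k)\ell(\gamma)}\big).
\]
Here $[\gamma]$ runs over the primitive hyperbolic conjugacy classes of $\Gamma$, and $\ell(\gamma)$ is the translation length. We use the following theorem of Borthwick, Judge and Perry.

\begin{thm}[{\cite[Theorem~1.1]{BJP}}]\label{bjp}
Let $Y$ be a non-elementary geometrically finite hyperbolic surface of infinite area with $m(Y)$ cusps. Then $Z_Y$ continues meromorphically to $\C$. For $\Rea s>0$ we have $\ord_sZ_Y=\mult_Y(s)$ if $s\ne1/2$, and $\ord_{1/2}Z_Y=\mult_Y(1/2)-m(Y)$.
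\end{thm}

For disconnected covers we apply this to each component.

\subsection{Fundamental domains and coding}\label{sec_coding}
We recall the description of $\Gamma$ as a Schottky group with parabolic generators (cf.\ \cite{DP}). Attach to $X$ the ideal boundary circles of its funnels. Cut the resulting surface into a disc along $r$ disjoint arcs, of which $m$ join a cusp to the ideal boundary and the others have both ends on the ideal boundary. A lift of the disc is a fundamental domain with $2r$ sides. Its side pairings $g_1,\dots,g_r$ form a free basis of $\Gamma$. We number them so that $g_1,\dots,g_m$ generate the stabilizers of representatives of the $m$ cusps. The other $g_j$ are hyperbolic.

The sides cut off closed intervals $I_j^\pm\subset\partial\h$, and $g_j$ maps the complement of $I_j^-$ onto the interior of $I_j^+$. These intervals are pairwise disjoint, except that for $j\le m$ the intervals $I_j^+$ and $I_j^-$ share the fixed point of $g_j$. After a conjugation, none of them contains $\infty$.

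Let $B_j\subset\C$ be the union of the two closed discs with diameters $I_j^\pm$. For $k\neq0$, the element $g_j^k$ maps the complement of $B_j$ in the Riemann sphere into one of these two discs. Enclose each component of $B_j$ in an open disc centered on $\R$, in such a way that all these open discs have disjoint closures. Let $D_j$ be the union of those which belong to $B_j$, and set $D:=\bigcup_jD_j$ and $B:=\bigcup_jB_j$. We equip each disc in $D$ with its Poincar\'e metric. Since $B$ is a compact subset of $D$, the Schwarz--Pick lemma provides $\theta<1$ such that all maps
\begin{equation}\label{contraction}
 g_j^k\colon D\smallsetminus D_j\to D_j,\qquad k\ne0,
\end{equation}
have derivative of norm at most $\theta$ in this metric.

Each $\gamma\in\Gamma$ is uniquely of the form $g_{j_1}^{k_1}\cdots g_{j_l}^{k_l}$ with $k_i\ne0$ and $j_i\ne j_{i+1}$. We call the factors $g_{j_i}^{k_i}$ the \emph{syllables} of $\gamma$, and $j_i$ the \emph{color} of the $i$-th syllable. The \emph{height} of $\gamma$ is
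\[
 H(\gamma):=\prod_{i=1}^l 2|k_i|.
\]
The word length of $\gamma$ is at most $H(\gamma)$, the number of its syllables is at most $\log_2H(\gamma)$, and its subwords have height at most $H(\gamma)$.

\begin{lemma}\label{heights}
There are constants $C,C_1\ge1$ and $c_0>0$ with the following properties.
\begin{enumerate}[{\rm (i)}]
\item For $R\ge2$, at most $R^{C_1}$ elements of $\Gamma$ have height at most $R$.
\item If $\gamma\ne\id$ begins with color $j$ and $z\in D\smallsetminus D_j$, then
\[
C^{-1}e^{-|\gamma|}\le|(\gamma^{-1})'(z)|\le Ce^{-|\gamma|}.
\]
\item For all $\gamma\in\Gamma$ we have $H(\gamma)^{c_0}\le Ce^{|\gamma|}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $t$ with $2r\sum_{k\ge1}(2k)^{-t}\le1/2$. Then $\sum_\gamma H(\gamma)^{-t}\le2$, which gives (i).

For (ii) write $\gamma=\textbmat abcd$. We have
\begin{equation}\label{derivative}
 (\gamma^{-1})'(z)=c^{-2}(z-\gamma\infty)^{-2},\qquad |\gamma^{-1}z-\gamma^{-1}\infty|=c^{-2}|z-\gamma\infty|^{-1}.
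\end{equation}
Since $\gamma\infty\in B_j$, the distance $|z-\gamma\infty|$ is bounded above and below. The points $\gamma^{-1}z$, $\gamma^{-1}\infty=-d/c$ and $\gamma\infty=a/c$ lie in $B$. Thus $|c|$ is bounded below, and $a$, $d$ and $b=(ad-1)/c$ are $O(|c|)$. Therefore $2\cosh|\gamma|=a^2+b^2+c^2+d^2$ is comparable to $c^2$. This proves (ii).

By (ii), the derivative of \eqref{contraction} in the Poincar\'e metric is $O(k^{-2})$. It is also at most $\theta$, and hence at most $(2|k|)^{-c_0}$ for a suitable $c_0>0$. Now (iii) follows from the chain rule and (ii), applied at the center of a disc.
\end{proof}

\subsection{Random covers}
Let $[n]:=\{1,\dots,n\}$. A tuple $\pi=(\pi_1,\dots,\pi_r)\in S_n^r$ defines a right action of $\Gamma$ on $[n]$ by $x\cdot g_j:=\pi_j(x)$. It determines the $n$-sheeted cover
\[
 X_\pi:=\Gamma\backslash(\h\times[n]),\qquad \gamma(z,x):=(\gamma z,x\cdot\gamma^{-1}).
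\]
For uniformly random $\pi$ this is the random cover $X_n$. Its distribution does not depend on the basis of $\Gamma$. The cusps of $X_\pi$ correspond to the cycles of $\pi_1,\dots,\pi_m$.

Let $\rho(\gamma)$ be the $n\times n$ matrix with entries $\rho(\gamma)(x,y):=\one[y=x\cdot\gamma]$. Let $\Pi$ be the orthogonal projection of $\C^n$ onto the vectors with sum zero, and let $\rho^0$ be the restriction of the representation $\rho$ to $\Pi\C^n$. The primitive closed geodesics of $X_\pi$ above $[\gamma]$ correspond to the cycles of $\gamma$ on $[n]$. This yields the Venkov--Zograf formula \cite{VZ}
\begin{equation}\label{VZ}
 \frac{Z_{X_\pi}(s)}{Z_X(s)}=\prod_{[\gamma]}\prod_{k\ge0}\det\big(1-\rho^0(\gamma)e^{-(s+k)\ell(\gamma)}\big),\qquad\Rea s>1.
\end{equation}

\section{A sketch of the proof}\label{sec_sketch}

This section is informal and is not used later. It also records the origin of the techniques.

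\subsection*{The transfer operator}
The cutting sequences of Section~\ref{sec_coding} code every closed geodesic exactly once. (Codings with this property are constructed for a large class of orbifolds with cusps in \cite{Pohl}.) We sum over whole syllables and continue the sums by means of the Hurwitz zeta function, as in \cite{Mayer,MP,FP}. Up to a zero-free factor, \eqref{VZ} then becomes the regularized determinant of $1-\mc L_s$, where
\[
 \mc L_s=\sum_{j=1}^r\sum_{k\ne0}a(g_j^k)\otimes\rho^0(g_j^k)
\]
with weighted composition operators $a(\gamma)$ of size $e^{-|\gamma|\Rea s}$. To handle large $\Ima s$, we let these act on thin neighborhoods of real intervals, following \cite{GLZ}. We will show that $\mc L_s$ has spectral radius less than $1$ outside a tiny disc about $1/2$. The quotient \eqref{VZ} then has as many zeros as poles in this disc. By Theorem~\ref{bjp}, each new cusp must be balanced by a new resonance.

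\subsection*{The difficulty caused by cusps}
For parabolic $g_j$, the operator $a(g_j^k)$ behaves like $|k|^{-2s}$. An eigenvalue $e^{i\vartheta}$ of $\rho(g_j)$ near $1$ therefore contributes a term of size $|\vartheta|^{2\Rea s-1}$, and $\vartheta$ can be of order $1/n$. So for $\Rea s<1/2$ the norm of $\mc L_s$ grows like a power of $n$. However, the coefficients $a(\gamma)$ remain square summable for $\Rea s>\delta/2$. We exploit this by estimating the Hilbert--Schmidt norm of a long product.

\begin{example}
The group generated by $\textbmat1401$ and $\textbmat1041$ uniformizes a sphere with two cusps and one funnel. Here $r=m=2$, so the difficulty occurs at every step of the coding. A random cover has about $2\log n$ cusps, and hence about $2\log n$ new resonances near $1/2$.
\end{example}

\subsection*{Letters and windows}
We regroup the terms of $\mc L_s$ with large $|k|$ into dyadic packets of total mass zero. Such a packet has small matrix entries even on short cycles of $\pi_j$. The packets and the remaining single terms are our letters. We cut long products of letters by a stopping rule, as is done in \cite{BD,DZ,MN}. The result is a bounded number of windows, each of height at most a small power of $n$, separated by single letters of arbitrary height.

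\subsection*{The moment computation}
As in the work of Friedman \cite{Friedman} and Bordenave \cite{Bordenave}, we count non-backtracking paths, discard tangles, and center matrices to gain from paths which are traversed only once. In contrast to \cite{Bordenave}, we center only the letters between the windows. This produces no remainder terms. These letters may involve powers $\pi_j^k$ with $k$ as large as $n$, and we do not expand them into paths. For them we use only the conjugation invariance of the distribution of $\pi_j$ and $\ell^2$-bounds.

\section{Transfer operators}\label{sec_transfer}

Let $X$ and $\sigma$ be as in Theorem~\ref{main}. We first fix the parameters for the rest of the article. Choose $\sigma_0\in(\delta/2,\sigma)$. Since $\delta>1/2$, Lemma~\ref{heights}(iii) allows us to choose $\kappa>0$ such that
\begin{equation}\label{kappa}
 2\sigma_0\ge\tfrac12+5\kappa\qquad\text{and}\qquad\sum_{\gamma\in\Gamma}H(\gamma)^{4\kappa}e^{-2\sigma_0|\gamma|}<\infty.
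\end{equation}
Note that $\kappa<1/10$. Set $\nu:=\lceil20/\kappa\rceil$. For $\eps\in(0,1)$ let $L$ be the power of $2$ with $n^\eps\le L<2n^\eps$, and set
\[
 h:=L^{-\kappa/3},\quad R:=L^\nu,\quad q:=R^{C_1+1},\quad M:=\lceil5/\eps\rceil,\quad\Lambda:=(\log n)^2.
\]
We fix $\eps$ so small that, for large $n$,
\begin{equation}\label{qsmall}
 q^{C_2+2}\le n^{1/24},
\end{equation}
where $C_2>0$ is the absolute constant from Lemma~\ref{counting} below.

From now on $n$ is large in terms of $X,\sigma,\sigma_0,\kappa,\eps$, and $C$ denotes constants which depend only on these data. The variable $s$ ranges over the connected open set
\[
 \Omega:=\{s\in\C\mid\sigma_0<\Rea s<2,\ |\Ima s|<2/h,\ |s-1/2|>h/2\}.
\]
Unless stated otherwise, $\|\cdot\|$ is the Hilbert--Schmidt norm. It is submultiplicative.

\subsection{Composition operators}
Let $D(h)$ be the set of points of $D$ whose Poincar\'e distance from the real diameter of their disc is less than $h$. Let $\mc H$ be the Hilbert space of square integrable holomorphic functions on $D(h)$. If $\gamma\ne\id$ begins with color $j$, we define an operator on $\mc H$ by
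\[
 a(\gamma)f(z):=\begin{cases}\big((\gamma^{-1})'(z)\big)^sf(\gamma^{-1}z)&\text{if $z\notin D_j$,}\\0&\text{if $z\in D_j$.}\end{cases}
\]
We use the principal logarithm, which is possible by \eqref{derivative}. By the chain rule, $a(\gamma)$ is the product of the operators of the syllables of $\gamma$.

We say that an operator $T$ has \emph{color} $j$ if $Tf$ depends only on the values of $f$ in $D_j$ and vanishes in $D_j$. The operators $a(g_j^k)$ have color $j$. The product of two operators of the same color is zero.

\begin{lemma}\label{operators}
Let $s\in\Omega$.
\begin{enumerate}[{\rm (i)}]
\item For $\gamma\ne\id$ we have $\|a(\gamma)\|\le Ch^{-1}e^{-\sigma_0|\gamma|}$.
\item For $k\ne0$ we have $a(g_j^k)=|k|^{-2s}\Phi_j+e_j(k)$ with operators of color $j$ which are holomorphic in $s$ and satisfy
\[
\|\Phi_j\|\le Ch^{-1},\qquad \|e_j(k)\|\le Ch^{-2}|k|^{-2\sigma_0-1}.
\]
\end{enumerate}
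\end{lemma}

\begin{proof}
Let $B'$ be the set of points of $B$ at Poincar\'e distance at most $\theta h$ from $\R$. The maps \eqref{contraction} preserve $\R$, so all points $\gamma^{-1}z$ in the definition of $a(\gamma)$ lie in $B'$. Each point of $B'$ is the center of a Euclidean disc of radius $h/C$ in $D(h)$. By the mean value property and Cauchy's estimate, the evaluation functionals on $\mc H$ satisfy
\begin{equation}\label{ev}
 \|\ev_u\|\le Ch^{-1},\qquad\|\ev_u-\ev_{u'}\|\le Ch^{-2}|u-u'|\qquad(u,u'\in B').
\end{equation}
For any operator $T$ on $\mc H$, the number $\|T\|^2$ is the integral of $\|\ev_z\circ T\|^2$ over $z\in D(h)$. On $D(h)$ we have $|\Ima z|\le Ch$, so \eqref{derivative} gives $|\arg(\gamma^{-1})'(z)|\le Ch$. Since $|\Ima s|<2/h$, assertion (i) follows from Lemma~\ref{heights}(ii).

If $g_j$ is hyperbolic, then (ii) follows from (i) with $\Phi_j:=0$. Let $g_j$ be parabolic with fixed point $\xi$. Then $\xi\in B'$, and for some real $\mu\neq0$,
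\[
 g_j^{-k}z=\xi+\frac{z-\xi}{1+k\mu(z-\xi)},\qquad(g_j^{-k})'(z)=k^{-2}\big(k^{-1}+\mu(z-\xi)\big)^{-2}.
\]
Set $\Phi_jf(z):=\big((\mu(z-\xi))^{-2}\big)^sf(\xi)$ for $z\notin D_j$, and $\Phi_jf(z):=0$ otherwise. For $z\in D(h)\smallsetminus D_j$, the logarithms of $(k^{-1}+\mu(z-\xi))^{-2}$ and $(\mu(z-\xi))^{-2}$ have bounded real parts and imaginary parts $O(h)$, and they differ by $O(1/|k|)$. Hence the $s$-th powers are bounded and differ by $O(|s|/|k|)$. Moreover $|g_j^{-k}z-\xi|\le C/|k|$. As $|s|\le C/h$, assertion (ii) follows from \eqref{ev}.
\end{proof}

For integers $N\ge1$ we define the regularized tails
\[
 \tau_j^\pm(N):=\zeta(2s,N)\Phi_j+\sum_{k\ge N}e_j(\pm k),
\]
where
\[
 \zeta(2s,N)=\frac{N^{1-2s}}{2s-1}+\sum_{k\ge N}\Big(k^{-2s}-\int_k^{k+1}x^{-2s}\,dx\Big)
\]
is the Hurwitz zeta function. They are holomorphic on $\Omega$ and satisfy $\tau_j^\pm(N)-\tau_j^\pm(N+1)=a(g_j^{\pm N})$. On $\Omega$, both $|s|$ and $|2s-1|^{-1}$ are at most $C/h$. Therefore Lemma~\ref{operators} gives
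\begin{equation}\label{tails}
 N^{-1}\|\tau_j^\pm(N)\|+\|a(g_j^{\pm N})\|+N\|a(g_j^{\pm(N+1)})-a(g_j^{\pm N})\|\le Ch^{-2}N^{-2\sigma_0}.
\end{equation}

\subsection{Letters}
We introduce an auxiliary variable $\eta\in\C$ with $|\eta|<2^\kappa$.

\begin{construction}\label{letters}
Each \emph{letter} $\lambda$ has a color, a finite set $J_\lambda$ of nonzero integers of one sign, a height $H(\lambda)$, and an operator-valued function $c_\lambda$ on $\Z$ which vanishes outside $J_\lambda$.

Fix a color $j$ and a sign $\pm$. For $p\ge\log_2L$ let
\[
\Delta_p:=\{k\in\Z\mid2^p\le\pm k<2^{p+1}\},\qquad b_p(k):=2^{-p}\tau_j^\pm(2^p)\,\one[k\in\Delta_p].
\]
There are two kinds of letters of this color and sign.
\begin{itemize}
\item For each $k$ with $0<\pm k<2L$ there is a \emph{simple letter} with $J_\lambda:=\{k\}$ and $H(\lambda):=2|k|$. We set $c_\lambda(k):=\eta\,a(g_j^k)$ if $|k|<L$, and $c_\lambda(k):=\eta\,b_{\log_2L}(k)$ otherwise.
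\item For each $p\ge\log_2L$ there is a \emph{packet} with $J_\lambda:=\Delta_p\cup\Delta_{p+1}$, $H(\lambda):=2^{p+3}$ and
\[
 c_\lambda(k):=\eta\,\big(a(g_j^k)\one[k\in\Delta_p]-b_p(k)+b_{p+1}(k)\big).
\]
\end{itemize}
In both cases $2|k|\le H(\lambda)$ for $k\in J_\lambda$. We set
\[
 A_\lambda:=\sum_kc_\lambda(k)\otimes\rho(g_j^k),\qquad\beta_\lambda:=L^\kappa H(\lambda)^{-2\sigma_0}.
\]
We regard operators on $\mc H\otimes\C^n$ as $n\times n$ matrices whose entries are operators on $\mc H$, and we write $\Pi$ also for $1\otimes\Pi$.
\end{construction}

\begin{lemma}\label{residues}
For every letter $\lambda$, the values of $c_\lambda$ have norm at most $\beta_\lambda/2$. The same bound holds for the sum of $c_\lambda$ over any residue class to any modulus, and hence for all entries of $A_\lambda$. If $\lambda$ is a packet, then $\sum_kc_\lambda(k)=0$.
\end{lemma}

\begin{proof}
For a packet we have $\sum_{k\in\Delta_p}a(g_j^k)=\tau_j^\pm(2^p)-\tau_j^\pm(2^{p+1})$. This gives the last assertion. For every letter, \eqref{tails} shows that the total variation $\sum_k\|c_\lambda(k+1)-c_\lambda(k)\|$ is at most $Ch^{-2}H(\lambda)^{-2\sigma_0}\le\beta_\lambda/2$. This bounds the values and settles the case of simple letters. For a packet, the sums over two residue classes to the same modulus differ by at most the total variation. Their average over all classes is zero, so each has norm at most $\beta_\lambda/2$.

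Finally, $A_\lambda(x,y)$ vanishes unless $x$ and $y$ lie on the same cycle of $\pi_j$. In that case it is the sum of $c_\lambda$ over a residue class modulo the length of this cycle.
\end{proof}

\subsection{The determinant}
By Lemma~\ref{residues} we have $\|A_\lambda\|\le n\beta_\lambda$. Thus the \emph{transfer operator}
\[
 \mc L_{s,\eta}:=\sum_\lambda A_\lambda=\eta\,\mc L_{s,1}
\]
is a holomorphic family of Hilbert--Schmidt operators on $\mc H\otimes\C^n$. Let $\mc L^0_{s,\eta}$ be its restriction to $\mc H\otimes\Pi\C^n$.

We use the regularized determinant $\det_2$; see \cite[Chapter~9]{Simon}. The function $T\mapsto\det_2(1-T)$ is holomorphic on the space of Hilbert--Schmidt operators. It vanishes if and only if $1$ is an eigenvalue of $T$, and for small $T$ it equals $\exp(-\sum_{l\ge2}\tr(T^l)/l)$.

\begin{prop}\label{determinant}
There is a holomorphic function $G_\pi$ without zeros on $\{\Rea s>0\}$ such that
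\[
 Z_{X_\pi}(s)/Z_X(s)=G_\pi(s)\det\nolimits_2(1-\mc L^0_{s,1})\qquad\text{for $s\in\Omega$.}
\]
\end{prop}

\begin{proof}
By analytic continuation we may suppose that $\Rea s>1$. Then $\tau_j^\pm(N)\to0$ as $N\to\infty$. The terms $b_p$ telescope, and
\[
\mc L^0_{s,1}=\sum_j\sum_{k\ne0}a(g_j^k)\otimes\rho^0(g_j^k)
\]
with absolute convergence. For $l\ge2$, the trace of $(\mc L^0_{s,1})^l$ is therefore the sum of $\tr a(\gamma)\tr\rho^0(\gamma)$ over all $\gamma$ with $l$ syllables.

If the first and the last color of $\gamma$ agree, then $\tr a(\gamma)=0$. Otherwise exactly one component $U$ of $D(h)$ contributes to the trace. It is mapped by $\gamma^{-1}$ into a compact subset of itself, so $\gamma$ is hyperbolic and $\gamma^{-1}$ has a fixed point in $U$ with multiplier $e^{-\ell(\gamma)}$. Filter the functions on $U$ by their order of vanishing at this point. In an orthonormal basis adapted to this filtration, the block of $a(\gamma)$ is triangular with diagonal entries $e^{-(s+k)\ell(\gamma)}$, $k\ge0$. Hence $\tr a(\gamma)=\sum_{k\ge0}e^{-(s+k)\ell(\gamma)}$.

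These elements $\gamma$ represent exactly the conjugacy classes which do not meet any of the groups $\langle g_j\rangle$. If $\gamma$ has $l$ syllables and is the $t$-th power of a primitive element, then its class occurs $l/t$ times. Summing over $l$, we find for small $\eta$ that
\[
 \det\nolimits_2(1-\mc L^0_{s,\eta})=\prod_{[\gamma]\ne[g_j^{\pm1}]}\ \prod_{k\ge0}\det\big(1-\eta^{l(\gamma)}\rho^0(\gamma)e^{-(s+k)\ell(\gamma)}\big),
\]
where $[\gamma]$ is primitive hyperbolic and $l(\gamma)$ is its cyclic number of syllables. The product converges absolutely for $|\eta|\le1$, so the identity extends to $\eta=1$. In view of \eqref{VZ}, we may take for $G_\pi$ the product of the factors belonging to the classes $[g_j^{\pm1}]$ with $j>m$.
\end{proof}

\subsection{Weights}
A \emph{word} is a finite, possibly empty, sequence $w=\lambda_1\cdots\lambda_l$ of letters. We set $H(w):=\prod_iH(\lambda_i)$ and $A_w:=A_{\lambda_1}\cdots A_{\lambda_l}$. A word is \emph{alternating} if consecutive letters have different colors. For all other words, $A_w=0$.

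\begin{defi}
A syllable $g_j^k$ is \emph{short} if $|k|<L$, and \emph{long} otherwise. For a long syllable we set $\omega(g_j^k):=L^{-2\kappa}|k|^{-1/2-\kappa}$. If $\gamma\ne\id$ has only short syllables, we set $\omega(\gamma):=H(\gamma)^{2\kappa}\|a(\gamma)\|$. For general $\gamma$, the \emph{weight} $\omega(\gamma)$ is the product of the weights of its long syllables and of its maximal runs of short syllables. In particular $\omega(\id)=1$.
\end{defi}

\begin{lemma}\label{weights}
\begin{enumerate}[{\rm (i)}]
\item If the last color of $\gamma$ differs from the first color of $\gamma'$, then $\omega(\gamma\gamma')\le\omega(\gamma)\omega(\gamma')$.
\item We have $\sum_{\gamma\in\Gamma}\omega(\gamma)^2\le L$. In particular $\omega\le L$.
\item Let $w=\lambda_1\cdots\lambda_l$ be a nonempty alternating word with colors $j_i$, and let $k_i\in J_{\lambda_i}$. Let $T_i=c_{\lambda_i}(k_i)$ if $\lambda_i$ is simple, and let $T_i$ be any operator with $\|T_i\|\le\beta_{\lambda_i}$ if $\lambda_i$ is a packet. Then
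\[
 \|T_1\cdots T_l\|\le H(w)^{-\kappa}\,\omega(g_{j_1}^{k_1}\cdots g_{j_l}^{k_l}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (i) follows from the submultiplicativity of the norm.

By Lemma~\ref{operators}(i) and \eqref{kappa}, the sum of $\omega^2$ over the elements without long syllables is at most $1+Ch^{-2}\le L^{2\kappa}$. The sum of $\omega^2$ over all long syllables is at most $L^{-4\kappa}$. Hence the sum in (ii) is at most $L^{2\kappa}\sum_{i\ge0}L^{-2\kappa i}\le L$.

It suffices to prove (iii) for a run of short syllables and for a single long syllable. For a run $\gamma$, the product is $\eta^la(\gamma)$, and we have $H(w)=H(\gamma)$ and $|\eta|^l\le H(\gamma)^\kappa$. For a long syllable we have $H(\lambda)\ge|k|\ge L$, so \eqref{kappa} gives
\[
\beta_\lambda\le L^\kappa H(\lambda)^{-1/2-5\kappa}\le H(\lambda)^{-\kappa}L^{-2\kappa}|k|^{-1/2-\kappa}.\qedhere
\]
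\end{proof}

A short syllable belongs to one letter, and a long syllable to two. An element of height at most $R$ has at most $\nu$ long syllables. Hence it arises as in (iii) from at most $2^\nu$ alternating words.

\section{Moments for a single permutation}\label{sec_single}

In this section and the next, $\pi_1,\dots,\pi_r$ are independent, and each $\pi_j$ is uniformly distributed in a fixed conjugacy class of $S_n$ whose elements have at most $\Lambda$ cycles. All estimates are uniform in these classes and in $s$ and $\eta$. For a letter $\lambda$ we set
\[
 K_\lambda:=A_\lambda\Pi=\Pi A_\lambda,\qquad\alpha_\lambda:=\beta_\lambda H(\lambda)^{1/2}.
\]
By \eqref{kappa},
\begin{equation}\label{alpha}
 \alpha_\lambda\le LH(\lambda)^{-\kappa}.
\end{equation}

\begin{lemma}\label{kernels}
Let $\lambda$ be a letter of color $j$. Each row and each column of $K_\lambda$ has sum zero and $\ell^2$-norm at most $\alpha_\lambda$. For all $d\in\Z$,
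\[
 \sum_{x\in[n]}\|K_\lambda(x,\pi_j^dx)-c_\lambda(d)\|^2\le\alpha_\lambda^2(1+|d|)\Lambda.
\]
\end{lemma}

\begin{proof}
The sums vanish by the definition of $\Pi$. For a packet we have $K_\lambda=A_\lambda$ by Lemma~\ref{residues}. Each of its rows and columns has at most $|J_\lambda|\le H(\lambda)$ nonzero entries, each of norm at most $\beta_\lambda/2$. For a simple letter with exponent $k$ we have
\[
K_\lambda(x,y)=c_\lambda(k)\big(\one[y=\pi_j^kx]-1/n\big).
\]
This gives the $\ell^2$-bounds.

At most $(|d|+H(\lambda))\Lambda\le(1+|d|)H(\lambda)\Lambda$ points $x$ lie on cycles of length at most $|d|+H(\lambda)$. For every other $x$, the conditions $k\in J_\lambda$ and $\pi_j^kx=\pi_j^dx$ force $k=d$. For a packet, the summand is thus at most $\beta_\lambda^2$ for points of the first kind, and zero otherwise. For a simple letter, it is at most $\beta_\lambda^2/4$ for points of the first kind, and at most $\beta_\lambda^2/(4n^2)$ otherwise.
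\end{proof}

Fix a color $j$. Let $V\subseteq[n]$, and let $F$ be the graph of an injective partial map from $V$ to $V$. We write $F\subseteq\pi_j$ if $\pi_j$ extends this map. The components of the directed graph $(V,F)$ are \emph{cycles} and \emph{arcs}. An arc is a directed path and may be a single vertex. If $x$ and $y$ lie on the same arc, their \emph{offset} is the integer $d$ with $y=F^d(x)$.

\begin{defi}\label{ports}
Let $(x_e,y_e,\lambda_e)_{e\in E}$ be a finite family with $x_e,y_e\in V$ and letters $\lambda_e$ of color $j$. We call its members \emph{bridges}. Each bridge has two \emph{ends}, which we count separately even if $x_e=y_e$. We set
\[
 Y_e:=\begin{cases}K_{\lambda_e}(x_e,y_e)-c_{\lambda_e}(d)&\text{if $x_e,y_e$ lie on the same arc with offset $d$,}\\K_{\lambda_e}(x_e,y_e)&\text{otherwise.}\end{cases}
\]
A \emph{port} is an arc which contains an end of a bridge. It is \emph{thin} if it is a single vertex, and \emph{thick} otherwise. A \emph{leaf} is a thin port which contains exactly one end. For a port $P$ we set
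\[
 \varpi(P):=\begin{cases}q^2n^{-3/4}&\text{if $P$ is a leaf,}\\\Lambda^{1/2}n^{-1/2}&\text{if $P$ is thin and not a leaf,}\\q^2n^{-1/4}&\text{if $P$ is thick.}\end{cases}
\]
\end{defi}

We regard the Hilbert--Schmidt operators on $\mc H$ as a real Banach space and write $\|\cdot\|_\wedge$ for the projective norm on its tensor powers.

\begin{prop}\label{moment}
Suppose that $|V|\le q$ and $|E|\le2M+2$, and let $f$ be the number of cycles of $F$. Then
\[
 \Big\|\E\Big[\one[F\subseteq\pi_j]\bigotimes_{e\in E}Y_e\Big]\Big\|_\wedge\le Cn^{-|F|}q^{2f}\prod_{e\in E}\alpha_{\lambda_e}\prod_{P\ \mathrm{port}}\varpi(P).
\]
For $E=\emptyset$, the left-hand side is the probability that $F\subseteq\pi_j$.
\end{prop}

\begin{proof}
We divide $K_{\lambda_e}$ and $c_{\lambda_e}$ by $\alpha_{\lambda_e}$. Then $\|Y_e\|\le2$. For an injection $\iota\colon V\to[n]$, let $Y_e(\iota)$ be defined like $Y_e$ from $\iota F$, $\iota x_e$ and $\iota y_e$. By conjugation invariance, the expectation does not change if we apply $\iota$ to all data. There are at least $n^{|V|}/2$ injections, since $q^2\le n$. The number of arcs is $o:=|V|-|F|$. Averaging over $\iota$, we see that it suffices to prove, for each fixed $\pi_j$ in the conjugacy class,
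\begin{equation}\label{embeddings}
 \Big\|\sum_\iota\one[\iota F\subseteq\pi_j]\bigotimes_eY_e(\iota)\Big\|_\wedge\le Cn^oq^{2f}\prod_P\varpi(P).
\end{equation}
Let there be $t$ ports, of which $l$ are leaves and $t'$ are thick. Let $E_1$ be the set of bridges with an end at a leaf, and let $p$ be the number of bridges with both ends at leaves.

\emph{Step 1: the sum over the leaves.} Fix $\iota$ outside the leaves, with image $V'$. Neither the indicator nor the factors with $e\notin E_1$ depend on the images of the leaves. For $e\in E_1$ we have $Y_e(\iota)=K_{\lambda_e}(\iota x_e,\iota y_e)$. We claim that
\begin{equation}\label{leafsum}
 \Big\|\sum\bigotimes_{e\in E_1}Y_e(\iota)\Big\|_\wedge\le Cq^{2l}n^{p/2},
\end{equation}
where the sum is over all injections of the set of leaves into $[n]\smallsetminus V'$.

By M\"obius inversion over the partitions of the set of leaves, the sum is a bounded linear combination of sums in which each block of a partition is sent to a single point of $[n]\smallsetminus V'$, without further restriction. Write each such summation as a summation over $[n]$ minus a summation over $V'$, and fix the values of the variables which range over $V'$. We are left with at most $Cq^l$ sums whose variables range freely over $[n]$.

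If a free variable belongs to a block of size one, then the sum vanishes, because the rows and columns of $K_{\lambda_e}$ have sum zero. In the remaining sums we take norms termwise. We use the inequality $\sum\prod_i\varphi_i\le\prod_i\|\varphi_i\|_{\ell^2}$ for nonnegative functions $\varphi_i$, each norm being taken over the variables of $\varphi_i$. It is valid whenever each variable occurs in at least two of the functions, as one sees by applying the Cauchy--Schwarz inequality to one variable at a time. By Lemma~\ref{kernels}, a bridge with at most one free end contributes at most $1$. A bridge whose ends carry two different free variables contributes at most $n^{1/2}$. If both ends carry the same free variable, we split the factor into two square roots. Together they contribute $\sum_x\|K_{\lambda_e}(x,x)\|\le(n\Lambda)^{1/2}$, since $c_{\lambda_e}(0)=0$. The last two cases occur for at most $p$ bridges. As $\Lambda^{p/2}\le q^l$, this proves \eqref{leafsum}.

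\emph{Step 2: the remaining sum.} We now take norms termwise. A cycle of $F$ of length $\ell$ must be mapped onto a cycle of $\pi_j$ of length $\ell$, which can be done in at most $\ell\Lambda\le q^2$ ways. Fix these images. On an arc, $\iota$ is determined by the image of the first vertex. We let these images range independently over $[n]$. Each arc which is not a port contributes a factor $n$.

Let $\mc N$ be the multigraph whose nodes are the ports other than leaves and whose edges are the bridges between two different nodes. Call a bridge an \emph{anchor} at the node $P$ if it joins $P$ to itself or to a cycle. By Lemma~\ref{kernels}, the factor of an anchor is a function of the variable of $P$ with $\ell^2$-norm at most $(|P|\Lambda)^{1/2}$, where $|P|$ is the number of vertices of $P$. Summing over a variable which occurs in the factor of one edge costs at most $n^{1/2}$. Summing over a variable which occurs in the factors of two edges costs at most $1$.

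Consider a component of $\mc N$ with $v$ nodes. We keep only the factors indicated below, bound the others by $2$, and sum out pendant nodes first.
\begin{enumerate}[{\rm (a)}]
\item If there is an anchor at a node $P$, keep it and a spanning tree rooted at $P$. The sum is at most $C(|P|\Lambda)^{1/2}n^{v/2}$.
\item If there is no anchor but a circuit, keep a connected spanning subgraph with exactly one circuit. The first node of the circuit to be summed out costs $1$, the last costs $n$, and all other nodes cost $n^{1/2}$. The sum is at most $Cn^{v/2}$.
\item If the component is a tree without anchor, the sum is at most $n^{(v+1)/2}$.
\end{enumerate}
Let $p'$ be the number of components of type (c). Attach to such a component the leaves which are joined to it by bridges. Every port contains an end of a bridge, so the result is a tree with at least one edge. It has two nodes of degree one, and each of them is a leaf or a thick port. The $p$ bridges between two leaves account for $2p$ further leaves. Hence $2(p+p')\le l+t'$.

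Altogether, the left-hand side of \eqref{embeddings} is at most
\[
 Cq^{2f}\,n^{o-t}\,q^{2l}\,n^{(t-l)/2+(l+t')/4}\prod_{P\text{ port, not a leaf}}(|P|\Lambda)^{1/2}.
\]
The exponent of $n$ is $o-t/2-l/4+t'/4$. This proves \eqref{embeddings}.
\end{proof}

\section{Windows, links and strands}\label{sec_paths}

We keep the assumptions of Section~\ref{sec_single}. The aim of this section is the second moment bound in Proposition~\ref{second} below.

\subsection{Windows}
An \emph{edge} of color $j$ is a triple $(j,x,y)$ with $x,y\in[n]$. Traversing it from $x$ to $y$ reads $g_j$, and traversing it backwards reads $g_j^{-1}$. A set $F$ of edges is \emph{consistent} if for each $j$ its edges of color $j$ form the graph $F_j$ of an injective partial map. We write $F\subseteq\pi$ if $F_j\subseteq\pi_j$ for all $j$.

A \emph{walk} is a path $u$ whose edge set $F(u)$ is consistent and which reads a reduced word in the $g_j^{\pm1}$. We call this element $\gamma(u)\in\Gamma$ its \emph{label}. Walks never backtrack. A single vertex counts as an empty walk. The \emph{trace} of a walk is the graph formed by its vertices and edges. A walk is \emph{tangled} if its trace has first Betti number at least $2$.

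\begin{lemma}\label{tangles}
Let $\mc G$ be the event that there is no tangled walk $u$ with $F(u)\subseteq\pi$ and $H(\gamma(u))\le R$. Then $\mc G$ has probability at least $1-n^{-3/4}$.
\end{lemma}

\begin{proof}
Passing to an initial segment, we need only consider walks whose trace has Betti number $2$. Up to renaming of the vertices, such a walk is determined by its label, the two times at which a new edge leads to an old vertex, and these two vertices. This gives at most $q^5$ possibilities. If the trace has $v$ vertices, then it has $v+1$ edges and at most two monochromatic cycles. By Proposition~\ref{moment} with $E=\emptyset$, the expected number of the walks in question is at most $Cq^5q^4/n$. By \eqref{qsmall}, this is at most $n^{-3/4}$.
\end{proof}

\begin{construction}\label{steps}
Let $\lambda$ be a letter of color $j$, and let $u$ be a walk with label $g_j^k$, $k\in J_\lambda$. If the vertices of $u$ are distinct, we call $u$ a \emph{$\lambda$-step} with \emph{coefficient} $c(u):=c_\lambda(k)$.

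Otherwise $u$ runs around a cycle of some length $\ell\le|k|$. All exponents $k'\in J_\lambda$ with $k'\equiv k\bmod\ell$ and $|k'|\ge\ell$ then give walks with the same endpoints and the same trace. Among these, only the walk with the smallest $|k'|$ is called a $\lambda$-step. Its coefficient is the sum of $c_\lambda(k')$ over all these $k'$. This sum omits at most one term of a residue class, so its norm is at most $\beta_\lambda$ by Lemma~\ref{residues}.

Let $w=\lambda_1\cdots\lambda_l$ be an alternating word with $H(w)\le R$. A \emph{$w$-window} is a walk $u$ which is the concatenation of a $\lambda_1$-step, \dots, a $\lambda_l$-step. We regard $w$ as part of the data of $u$. The coefficient $c(u)$ is the product of the coefficients of the steps. For the empty word it is the identity.
\end{construction}

The label of a window has height at most $R$. By construction,
\begin{equation}\label{expansion}
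 A_w(x,y)=\sum_{u\text{ a $w$-window from $x$ to $y$}}c(u)\,\one[F(u)\subseteq\pi].
\end{equation}
Let $A_w^\flat$ be defined by the same formula with the tangled windows omitted. On the event $\mc G$ we have $A_w^\flat=A_w$.

For the rest of this section fix letters $\lambda_0,\dots,\lambda_M$. For $1\le i\le M$ let $W_i$ be the sum of $A_w^\flat$ over all words $w$ for which $\lambda_{i-1}w\lambda_i$ is alternating and
\begin{equation}\label{stop}
 H(w)\le R<H(w)H(\lambda_i).
\end{equation}
We set
\[
 T=T(\lambda_0,\dots,\lambda_M):=K_{\lambda_0}W_1K_{\lambda_1}\cdots W_MK_{\lambda_M}.
\]

\subsection{Configurations}
We expand
\[
\|T\|^2=\sum_{x,y}\Rea\tr\big(T(x,y)T(x,y)^*\big)
\]
by means of \eqref{expansion}. A term is given by $x$, $y$ and two sequences of $M$ untangled windows. Each of the two sequences determines a \emph{route} from $x$ to $y$, which consists of its windows and of $M+1$ \emph{links}. The $i$-th link, $0\le i\le M$, leads from the end of the $i$-th window (or from $x$) to the start of the next window (or to $y$). It carries the letter $\lambda_i$ and contributes the corresponding entry of $K_{\lambda_i}$. The letters along a route form an alternating word.

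Let $V$ consist of $x$, $y$ and the vertices of the $2M$ windows, and let $F$ be the set of their edges. We may suppose that $F$ is consistent, since otherwise the term vanishes. We have $|V|\le2+2M(R+1)\le q$.

Suppose that both ends of a link with letter $\lambda$ of color $j$ lie on the same arc of $(V,F_j)$, with offset $d$. We then write its entry as $c_\lambda(d)+Y$, where $Y$ is as in Definition~\ref{ports}, and multiply out. The summand $c_\lambda(d)$ is present only if $d\in J_\lambda$. If it is chosen, we say that the link is \emph{absorbed}. We then view the link as the walk along the arc with label $g_j^d$ and coefficient $c_\lambda(d)$. All links which are not absorbed are \emph{bridges}.

\begin{defi}
A \emph{configuration} consists of $x$, $y$, the $2M$ windows and the set of absorbed links. Two configurations are \emph{equivalent} if they differ by a permutation of $[n]$. The \emph{ports} of a configuration are the ports of the graphs $(V,F_j)$, $1\le j\le r$, with respect to the bridges of color $j$. Ports of different colors count as different.

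Removing the bridges cuts the two routes into at most $2M+4$ possibly empty walks in the graph $(V,F)$. We call them the \emph{strands}.
\end{defi}

The strands cover all vertices and edges of $(V,F)$. Since the routes are alternating, they have the following property.
\begin{equation}\tag{$*$}\label{star}
\begin{minipage}{10.5cm}
If a nonempty strand is adjacent to a bridge on its route, then its edge at that end has a color different from that of the bridge. If an empty strand lies between two bridges, then these have different colors.
\end{minipage}
\end{equation}

For a component $U$ of $(V,F)$, let $b(U)$ be its first Betti number and $t(U)$ the number of ports in it. We call $U$ \emph{regular} if it contains neither $x$ nor $y$, satisfies $b(U)=0$ and $t(U)=2$, and contains at least two strands. The \emph{complexity} of the configuration is
\[
 \chi:=\sum_{U\text{ not regular}}\big(b(U)+t(U)\big).
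\]
Note that $\chi\le|F|+4M+4\le q$.

\begin{lemma}\label{components}
A regular component is a single vertex or a simple path, and each of its strands runs from one end to the other. Further, if $f$ is the number of monochromatic cycles of $F$, then
\[
 n^{|V|-|F|}q^{2f}\prod_{P\ \mathrm{port}}\varpi(P)\le\Lambda^{2M+2}\,q^{2\chi}\,n^{2-\chi/12}.
\]
\end{lemma}

\begin{proof}
For a component $U$ write $b=b(U)$ and $t=t(U)$. Let $e(U)$ be $1-b$ plus the sum of the exponents $-3/4$, $-1/2$ or $-1/4$ of its ports. Then $e(U)\le1-b-t/4$. If $U$ contains $x$ or $y$, we only use the consequence $e(U)\le1-(b+t)/12$.

Suppose now that $U$ contains neither $x$ nor $y$. Then each of its strands lies between two bridges. We show that $e(U)=0$ if $U$ is regular, and that $e(U)\le-(b+t)/12$ otherwise. For $b\ge2$ this is immediate.

For $b=1$ it suffices to show that $t\ge1$. If $t=0$, then each end of a strand lies on a monochromatic cycle whose color is that of the adjacent bridge. This cycle is the only circuit of $U$, and a walk between two of its vertices cannot leave it. This contradicts \eqref{star}.

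Let $b=0$. A vertex of degree one is an end of a nonempty strand, and by \eqref{star} it is a thin port. If $U$ is a single vertex, then by \eqref{star} it is a thin port in two colors. So $U$ has at least two thin ports, and $e(U)\le-(t-2)/4$. This suffices if $t\ge3$.

If $b=0$ and $t=2$, then $U$ is a single vertex, or a simple path whose end vertices are the two ports. In the second case, all strands end at these two vertices, and \eqref{star} excludes empty strands. In both cases, each strand runs from one end of $U$ to the other and accounts for exactly one bridge end in each port. If there is only one strand, then both ports are leaves and $e(U)=-1/2$. Otherwise $U$ is regular, neither port is a leaf, and $e(U)=0$.

It follows that $\sum_Ue(U)\le2-\chi/12$. Regular components contain no cycles, leaves or thick ports. Monochromatic cycles are edge-disjoint, so $f\le\sum_Ub(U)$. Hence the exponent of $q$ is at most $2\chi$. Finally, there are at most $4M+4$ ports.
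\end{proof}

\begin{lemma}\label{oneclass}
The contribution to $\E\|T\|^2$ of an equivalence class of configurations of complexity $\chi$ has absolute value at most
\[
 L^{3M}R^{-\kappa M}\prod_{i=0}^MH(\lambda_i)^{-\kappa}\cdot q^{2\chi}n^{2-\chi/12}\prod_{S\ \mathrm{strand}}\omega(\gamma(S)).
\]
\end{lemma}

\begin{proof}
The term of a configuration is $\one[F\subseteq\pi]\,\Psi((Y_e)_e)$, where $e$ runs over the bridges and $\Psi$ is a real multilinear form which does not depend on $\pi$. The norm of $\Psi$ is at most the product of the norms of the coefficients of the nonempty strands. By Lemma~\ref{weights}(iii), the coefficient of a strand $S$ has norm at most $H(S)^{-\kappa}\omega(\gamma(S))$, where $H(S)$ is the product of the heights of its letters.

By independence, the expectation of $\one[F\subseteq\pi]\bigotimes_eY_e$ is the tensor product of the expectations for the single colors. We bound these by Proposition~\ref{moment} and \eqref{alpha}. In this way, each letter $\lambda$ on the two routes contributes the factor $H(\lambda)^{-\kappa}$, and each bridge contributes a further factor $L$. By \eqref{stop}, the product of the heights of all letters on the two routes is at least
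\[
 \Big(H(\lambda_0)\prod_{i=1}^M\max\big(R,H(\lambda_i)\big)\Big)^2\ge R^M\prod_{i=0}^MH(\lambda_i).
\]
The class has at most $n^{|V|}$ members. The claim follows from Lemma~\ref{components}, since $M\ge5$ and hence $C(L\Lambda)^{2M+2}\le L^{3M}$.
\end{proof}

\subsection{Counting configurations}

\begin{lemma}\label{counting}
There is an absolute constant $C_2>0$ such that, for large $n$ and all $\chi\ge0$,
\[
 \sum\ \prod_{S\ \mathrm{strand}}\omega(\gamma(S))\le L^{10M}q^{C_2(\chi+1)},
\]
where the sum is over the equivalence classes of configurations of complexity $\chi$.
\end{lemma}

\begin{proof}
In this proof, the constants implied in $O(\cdot)$ are absolute. We first sum over the underlying graphs and then count the configurations on a given graph.

\emph{Step 1: the skeleton.} Call a vertex \emph{marked} if it is an end of a strand or has degree different from $2$. Vertices of degree at most $1$ are ends of strands. Let $v\notin\{x,y\}$ be an end of a strand, and suppose that it has degree at most $2$. By \eqref{star}, an adjacent bridge has a color of which there is at most one half-edge at $v$. So $v$ is an end vertex of a port. Hence a component $U$ has at most $2t(U)+2$ marked vertices of degree at most $2$. From $\sum_{v\in U}(\deg v-2)=2b(U)-2$ we conclude that it has $O(b(U)+t(U)+1)$ marked vertices in total. They cut $U$ into $O(b(U)+t(U)+1)$ paths, possibly closed, which we call \emph{chains}. Every nonempty strand is a concatenation of complete traversals of chains.

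A non-regular component without $x$ and $y$ has $b(U)+t(U)\ge1$. Therefore the non-regular components together have $O(\chi+1)$ marked vertices and chains. We call the abstract multigraph formed by these, with an orientation of each chain, the \emph{skeleton}. We also record which chains are traversed exactly once by the strands. Since $\chi\le q$, there are $q^{O(\chi+1)}$ possibilities for these data. Up to isomorphism, the graph $(V,F)$ with its marked vertices is determined by the skeleton, the labels of its chains, and the labels of the at most $M+2$ regular components.

\emph{Step 2: the labels.} Set $\omega_*(\gamma):=\max(\omega(\gamma),\omega(\gamma^{-1}))$. Then $\sum_\gamma\omega_*(\gamma)^2\le2L$ by Lemma~\ref{weights}(ii).

In a regular component with label $\gamma$, two of the strands contribute at most $\omega_*(\gamma)^2$. Each further strand contributes at most $L$.

Consider a chain of the skeleton which is traversed at least twice. Let $\gamma^\circ$ be its label with the first and the last syllable removed, and $\gamma^\circ:=\id$ if there are at most two syllables. Select two traversals. In each of them, $\gamma^\circ$ or its inverse appears as a block of complete syllables in the label of a strand. We cut the labels of the strands at the boundaries of all these blocks and apply Lemma~\ref{weights}(i). The two blocks contribute at most $\omega_*(\gamma^\circ)^2$, and each remaining piece contributes at most $L$. Thus
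\begin{equation}\label{product}
 \prod_S\omega(\gamma(S))\le L^{2M+4+O(\chi+1)}\prod_{\substack{\text{regular}\\\text{components}}}\omega_*(\gamma)^2\prod_{\substack{\text{multiply traversed}\\\text{chains of the skeleton}}}\omega_*(\gamma^\circ)^2.
\end{equation}
A chain has at most $|F|\le q$ edges. Hence there are at most $(2rq+1)^2\le q^3$ possibilities for its first and last syllable.

Consider now a chain which is traversed once. Each of its edges belongs to a window, so no absorbed link passes through any of them. Consecutive windows of a strand are separated by an absorbed link, which is a nonempty walk. Therefore the traversal lies within a single window. The label of the chain then has height at most $R$, and by Lemma~\ref{heights}(i) there are at most $q$ possibilities for it.

Hence the sum of the right-hand side of \eqref{product} over all skeletons and labels is at most
\begin{equation}\label{graphs}
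 CL^{2M+4}(2L)^{M+2}q^{O(\chi+1)}.
\end{equation}

\emph{Step 3: the configurations on a given graph.} Fix a graph $(V,F)$ with marked vertices which arises from a configuration of complexity $\chi$. Call a vertex a \emph{corner} if it is marked or incident with edges of two colors. At an unmarked corner, some strand changes color. The two routes have at most $C\log n$ letters, so there are at most $(\chi+1)\Lambda$ corners. In every configuration on this graph, an endpoint of a window is an end of a strand or a vertex at which a strand changes color. It is therefore a corner. Hence there are at most $((\chi+1)\Lambda)^{4M+2}$ choices for $x$, $y$ and the endpoints of the windows. There are at most $2^{2M+2}$ choices for the set of absorbed links.

Fix the endpoints of a window. Its trace is a union of some of the pieces obtained by cutting the chains of its component at these two points. This leaves $2^{O(\chi+1)}$ possible traces. Fix the trace as well. We claim that there are at most $L^2$ untangled windows with these data. Recall that a walk underlies at most $2^\nu$ windows.

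If the trace is a tree, the walk is unique. Otherwise the trace has exactly one circuit. The walk then follows a determined path to the circuit, runs around it at least once in one of the two directions, and leaves by a determined path. If the circuit has edges of different colors, then each turn adds a syllable. In this case there are at most $2+2\log_2R$ walks. If the circuit is monochromatic, then the part of the walk on it is a single step. By Construction~\ref{steps}, this step is determined by its letter. There are at most $4L+2\log_2R$ letters of a given color with height at most $R$. This proves the claim.

The number of configurations on the given marked graph is thus at most
\[
 ((\chi+1)\Lambda)^{4M+2}\,2^{2M+2}\,\big(2^{O(\chi+1)}L^2\big)^{2M}\le q^{\chi+1}L^{5M}
\]
for large $n$, uniformly in $\chi$. We multiply by \eqref{graphs} and use $M\ge5$. This completes the proof.
\end{proof}

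\begin{prop}\label{second}
For all letters $\lambda_0,\dots,\lambda_M$ we have
\[
 \E\|T(\lambda_0,\dots,\lambda_M)\|^2\le n^3L^{14M}R^{-\kappa M}\prod_{i=0}^MH(\lambda_i)^{-\kappa}.
\]
\end{prop}

\begin{proof}
Combine Lemmas~\ref{oneclass} and~\ref{counting}. By \eqref{qsmall},
\[
\sum_{\chi\ge0}q^{2\chi+C_2(\chi+1)}n^{2-\chi/12}\le n^{2+1/24}\sum_{\chi\ge0}n^{-\chi/24}\le n^3.\qedhere
\]
\end{proof}

\section{Resonances}\label{sec_res}

Let $X$ and $\sigma$ be as in Theorem~\ref{main}, and let the parameters be as in Section~\ref{sec_transfer}. We set $c:=\eps\kappa/3$, so that $h\le n^{-c}$. Let
\[
 \mc K:=\{s\in\C\mid\sigma\le\Rea s\le1,\ |\Ima s|\le1/h,\ |s-1/2|\ge h\}.
\]

\begin{prop}\label{radius}
Let $\pi$ be distributed as in Section~\ref{sec_single}. With probability at least $1-2n^{-3/4}$, none of the operators $\mc L^0_{s,\eta}$ with $s\in\mc K$ and $|\eta|\le1$ has the eigenvalue $1$.
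\end{prop}

\begin{proof}
Only finitely many words have height at most $R$. We set
\[
 N:=\sum_{H(w)\le R}A_w,\qquad Q:=\sum_{H(w)\le R<H(w)H(\lambda)}A_wA_\lambda,
\]
where the empty word is included. Then $N\mc L_{s,\eta}=(N-1)+Q$, that is,
\[
N(1-\mc L_{s,\eta})=1-Q.
\]
Every fixed vector of $\mc L^0_{s,\eta}$ is therefore fixed by $Q$. It suffices to show that $\|Q^{M+1}\Pi\|<1$ for all $(s,\eta)$ in question.

The projection $\Pi$ commutes with all $A_\lambda$, and products along non-alternating words vanish. Hence, on the event $\mc G$,
\[
 Q^{M+1}\Pi=\sum_{\lambda_0,\dots,\lambda_M}W_0(\lambda_0)\,T(\lambda_0,\dots,\lambda_M),
\]
where $W_0(\lambda_0)$ is the sum of $A_w$ over the words which satisfy \eqref{stop} for $i=0$. By Lemmas~\ref{heights}(i) and~\ref{weights}, the operator norm of $W_0(\lambda_0)$ is at most $2^\nu R^{C_1}L\le n$. Moreover $\sum_\lambda H(\lambda)^{-\kappa/2}\le CL$ and $R^{-\kappa/2}\le L^{-10}$. Minkowski's inequality and Proposition~\ref{second} yield
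\[
 \big(\E\,\one_{\mc G}\|Q^{M+1}\Pi\|^2\big)^{1/2}\le n^{5/2}L^{7M-10M}(CL)^{M+1}\le n^{5/2}L^{-M}\le n^{-5/2}
\]
for each $s\in\Omega$ and $|\eta|<2^\kappa$.

The operator $Q^{M+1}\Pi$ is holomorphic in $(s,\eta)$, and $\mc G$ does not depend on $(s,\eta)$. The domain $\Omega\times\{|\eta|<2^\kappa\}$ has volume at most $C/h$. It contains the open polydisc with radii $h/2$ and $2^\kappa-1$ about each point of $\mc K\times\{|\eta|\le1\}$. By the sub-mean value inequality and Fubini's theorem,
\[
 \E\,\one_{\mc G}\sup_{s\in\mc K,\,|\eta|\le1}\|Q^{M+1}\Pi\|^2\le Ch^{-3}n^{-5}\le n^{-4}.
\]
Markov's inequality and Lemma~\ref{tangles} complete the proof.
\end{proof}

\begin{thm}\label{classes}
Let $\pi_1,\dots,\pi_r$ be independent, and let each be uniformly distributed in a conjugacy class of $S_n$ whose elements have at most $(\log n)^2$ cycles. Suppose that $n$ is large in terms of $X$ and $\sigma$. Then, with probability at least $1-2n^{-3/4}$, the cover $X_\pi$ has exactly $m(X_\pi)-m$ new resonances in $\mc S_n$, and all of them satisfy $|s-1/2|<n^{-c}$.
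\end{thm}

\begin{proof}
Suppose that the event in Proposition~\ref{radius} occurs. Then $\det_2(1-\mc L^0_{s,\eta})$ does not vanish for $s\in\mc K$ and $|\eta|\le1$. By Proposition~\ref{determinant} and Theorem~\ref{bjp}, there is no new resonance in $\mc K$. There are no resonances with $\Rea s>1$. Hence all new resonances in $\mc S_n$ lie in the disc $|s-1/2|<h$, which is contained in $\mc S_n$.

The boundary circle of this disc lies in $\mc K$. As $\eta$ moves from $1$ to $0$, the restriction of $\det_2(1-\mc L^0_{s,\eta})$ to the circle is deformed to the constant $1$ through functions without zeros. Its winding number is therefore zero. Since $G_\pi$ has no zeros or poles in the closed disc, the winding number of $Z_{X_\pi}/Z_X$ along the circle is zero as well. The argument principle and Theorem~\ref{bjp} give
\[
 0=\sum_{|s-1/2|<h}\big(\mult_{X_\pi}(s)-\mult_X(s)\big)-\big(m(X_\pi)-m\big).\qedhere
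\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\mathrm{cyc}(\pi_j)$ be the number of cycles of $\pi_j$. For a uniformly random permutation we have $\E\,2^{\mathrm{cyc}(\pi_j)}=n+1$. So the probability that some $\pi_j$ has more than $\Lambda$ cycles is at most $r(n+1)2^{-\Lambda}\le1/n$. Outside this event, we condition on the conjugacy classes of $\pi_1,\dots,\pi_r$ and apply Theorem~\ref{classes}.
\end{proof}

\begin{cor}\label{clt}
Let $N_n$ be the number of new resonances of $X_n$ in $\mc S_n$. Then $(N_n-m\log n)/\sqrt{m\log n}$ converges in distribution to a standard normal variable.
\end{cor}

\begin{proof}
With probability tending to $1$ we have $N_n=\sum_{j\le m}\mathrm{cyc}(\pi_j)-m$. The variables $(\mathrm{cyc}(\pi_j)-\log n)/\sqrt{\log n}$ are independent. They are asymptotically standard normal by Goncharov's theorem \cite[Section~X.6]{Feller}.
\end{proof}

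\begin{cor}\label{none}
For every large $n$, the surface $X$ has a connected $n$-sheeted cover without new resonances in $\mc S_n$. This cover has no new eigenvalue below $1/4$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{classes} with each $\pi_j$ an $n$-cycle. Then $X_\pi$ is connected and $m(X_\pi)=m$. A new eigenvalue below $1/4$ would give a new resonance in $(1/2,1]$.
\end{proof}

\end{document}
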